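# Connected hypergraphs without long Berge paths: the exact result for every number of vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the maximum number of edges in a connected $n$-vertex $r$-uniform hypergraph with no Berge path of length $k$, for all $r\ge3$, all $k\ge r+3$ and all $n$. For $k\ge r+4$ we also find all extremal hypergraphs. Earlier exact results required $n$ to be large in terms of $k$ and $r$. Three constructions compete, and the answer depends on $n$ modulo $r-1$.

## 1. Introduction

A *Berge path of length $k$* is a sequence $v_1,e_1,v_2,\dots,e_k,v_{k+1}$ of distinct vertices and distinct edges with $v_i,v_{i+1}\in e_i$. Berge cycles are defined in the same way. Let $\mathrm{ex}^{\rm conn}_r(n,k)$ be the maximum number of edges in a connected $n$-vertex $r$-graph with no Berge path of length $k$. The problem is trivial for $n\le k$, so throughout
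$$r\ge 3,\qquad n\ge k+1,\qquad t=\lfloor (k-1)/2\rfloor .$$

### Three constructions

**Type I.** Take a complete $r$-graph on a set $K$ of $k-1$ vertices.

- If $n-k+1\le r-1$, add one edge containing all the other vertices.
- If $r-1$ divides $n-k+1$, fix $v\in K$, partition the other vertices into $(r-1)$-sets $W_i$, and add the edges $W_i\cup\{v\}$.

In these two cases the number of edges is
$$h_1=\binom{k-1}{r}+\left\lceil\frac{n-k+1}{r-1}\right\rceil .$$
For all other $n$, put $h_1=0$.

**Type II.** Take a complete $r$-graph on a set $K$ of $k-2$ vertices. For each other vertex $w$, add one edge consisting of $w$ and any $r-1$ vertices of $K$. The number of edges is
$$h_2=\binom{k-2}{r}+n-k+2 .$$

**Type III** (for $k\ge 2r+1$). Let $G_{n,k}$ be the $n$-vertex graph in which each vertex of a $t$-set $S$ is joined to all other vertices and, if $k$ is even, there is one more edge $b_1b_2$ outside $S$. Let $H_{n,k}$ consist of the $r$-cliques of $G_{n,k}$. Its number of edges is
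$$h_3=\binom{k-t}{r}+(n-k+t)\binom{t}{r-1}.$$
For $k\le 2r$, put $h_3=0$.

These hypergraphs are connected and have no Berge path with $k+1$ vertices. In Types I and II, a vertex outside $K$ has degree one, so it can only be an end of a path. In Type I, a path with both ends outside $K$ has at most three vertices. In Type III, deleting $S$ cuts a path into at most $t+1$ pieces, each a single vertex or the pair $b_1b_2$.

### Previous results

For graphs, Kopylov [10] solved the problem for all $n$, and Balister, Győri, Lehel and Schelp [1] found the extremal graphs. For $r\ge3$ the following was known, with $k$ always denoting the length of the path.

- Füredi, Kostochka and Luo [5] obtained the value $h_3$ for $k\ge4r$ and large $n$, from a general upper bound for Sperner families.
- Győri, Salia and Zamora [9] proved that $H_{n,k}$ is the unique extremal hypergraph for $k\ge2r+13$ and $n>N_{k,r}$, where their $N_{k,r}$ exceeds $\binom{r(k-1)}r$. A stability version is in [7].
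- Zhao, Gerbner and Zhou [13] obtained the value $h_3$ for $k\ge2r+1$ and sufficiently large $n$.
- Li and Luo [11] obtained the value $h_2$ for $r+2\le k\le 2r$ and $n\ge\max\{(r-1)^2,\ k-2+2\binom{k-2}{r-1}\}$. This confirmed a conjecture of Zhang, Broersma, Győri, Tompkins and Wang [12], who studied $k\le r+1$ for large $n$.

### The new result

**Theorem 1.** *Let $r\ge3$, $k\ge r+3$ and $n\ge k+1$. Then*
$$\mathrm{ex}^{\rm conn}_r(n,k)=\max\{h_1,h_2,h_3\}.$$
*If $k\ge r+4$, every extremal hypergraph is of Type I, II or III.*

The theorem removes the assumption that $n$ is large and classifies the extremal hypergraphs. In particular, for $k\ge2r+1$, the conclusion of the Győri–Salia–Zamora theorem holds *if and only if* $h_3>\max\{h_1,h_2\}$. We do not treat $k\le r+2$.

For example, take $r=3$ and $k=19$, where the proof in [9] needs $n>24804$. The extremal hypergraphs are of Type I for $n=20,22,24,26,28$, of Type II for $n=21,23,25$, and of Type III for $n=27$ and all $n\ge29$.

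For $k\le2r$ we count edges around a longest cycle, as Li and Luo do. For $k\ge 2r+1$ we use the red–blue reduction to graphs from [4, 6], as Zhao, Gerbner and Zhou do. The main additional ingredients are an exchange argument (Lemma 7), a gluing lemma (Lemma 11) and a rematching argument (Lemma 12).

### Quoted results

For a graph $F$, let $C_a(F)$ be the largest vertex set that induces minimum degree greater than $a$. It may be empty. It is what remains after repeatedly deleting vertices of degree at most $a$.

**Theorem A** (Kopylov [10]; see [4, Theorem 5.1]). *Let $F$ be a 2-connected graph with at least $\ell\ge5$ vertices and no cycle of length at least $\ell$. Then $|C_b(F)|\le \ell-b$ for some $2\le b\le\lfloor(\ell-1)/2\rfloor$.*

The statement in [4] is for edge-maximal $F$. The form above follows because adding edges can only enlarge $C_b(F)$.

**Theorem B** (Ergemlidze et al. [3]). *An $n$-vertex $r$-graph with more than $n-1$ edges has a Berge cycle of length at least $r+1$. One with more than $\frac{r+1}r(n-1)$ edges has a Berge cycle of length at least $r+2$.*

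**Theorem C** (Bondy and Chvátal [2]). *Let $x,y$ be nonadjacent vertices of an $m$-vertex graph $F$ with $d(x)+d(y)\ge m-1$. If $F+xy$ has a Hamilton path, then so does $F$.*

## 2. Preliminaries and a reduction

From now on, $k\ge r+3$, and $H$ is a connected $r$-graph on $n\ge k+1$ vertices with no Berge path on $k+1$ vertices. Paths and cycles in $H$ are Berge paths and cycles, and $V(Q)$ is the set of defining vertices of $Q$. No path in the vertex–edge incidence graph of $H$ contains $k+1$ vertices of $H$.

We write $H[X]$ for the hypergraph of edges contained in $X$. All other edges *leave* $X$. Given a path or cycle $Q$, an edge not used by $Q$ is *spare* if it lies in $V(Q)$, and *outer* otherwise. We abbreviate $X\cup\{w\}$ to $X+w$.

The following facts are standard; see [8, 11].

**Lemma 2.**

(a) *$H$ has no cycle of length at least $k$.*

(b) *Two cycles with no common defining vertex or edge have total length at most $k$.*

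(c) *Let $Z$ be a cycle of length $k-1$. Two outer edges that share a vertex $w\notin V(Z)$ both lie in $V(Z)+w$.*

*Proof.* Work in the incidence graph. For (a), a cycle longer than $k$ contains a forbidden path. A $k$-cycle can be reached from another vertex by a shortest path and then traversed. For (b), join the two cycles by a shortest path and traverse both.

For (c), every outer edge meets $V(Z)$. Otherwise, traverse $Z$, follow a shortest path to a vertex of that edge, and continue to a second vertex of the edge. This visits at least $k+1$ vertices. Now let $f,g$ be outer edges through $w$. If $f$ contains another vertex $w'\notin V(Z)$, then $w',f,w,g$, followed by a traversal of $Z$, visits $k+1$ vertices. ∎

A family of edges leaving $X$ is *matchable off $X$* if the sets $f\setminus X$ have distinct representatives. Such a family has at most $n-|X|$ members.

**Lemma 3.** *If a family of edges leaving $X$ is not matchable off $X$, it contains an* ear*: a sequence $f_0,w_1,f_1,\dots,w_q,f_q$, with $q\ge1$, of distinct edges and distinct vertices outside $X$ such that*
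$$w_i\in f_{i-1}\cap f_i\quad\text{and}\quad f_0\cup f_q\subseteq X\cup\{w_1,\dots,w_q\}.$$

*Proof.* Take a minimal non-matchable subfamily $\mathcal F$, fix $f\in\mathcal F$, and put $U=\bigcup_{g\in\mathcal F}(g\setminus X)$. By Hall's theorem and minimality, there is a bijection $w\mapsto f_w$ from $U$ to $\mathcal F\setminus\{f\}$ with $w\in f_w$.

Start with the one-term sequence $f$. While an end edge contains a vertex $w\in U$ not yet in the sequence, append $w,f_w$ at that end. The process ends with an ear. ∎

If an end edge of an ear misses $X$, it closes a cycle of length at least $r$ whose defining vertices lie outside $X$.

Call a set $K$ *Hamilton-connected* if any two of its vertices are the ends of a spanning path of $H[K]$. Call $K$ *flexible* if, in addition, the following holds for any two different pairs $\{x,y\},\{u,v\}\subseteq K$: there is an ordering of $K$ from $x$ to $y$ in which $u,v$ are consecutive and all other consecutive pairs lie in distinct edges of $H[K]$.

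**Lemma 4.** *Suppose $e(H)\ge\max\{h_1,h_2\}$. If $H$ has a Hamilton-connected $(k-1)$-set or a flexible $(k-2)$-set, then $H$ is of Type I or II.*

*Proof.* Let $K$ be Hamilton-connected. A *tail* is a path with one end in $K$ and all other defining vertices outside $K$. It can be prolonged through all of $K$, so it has at most $k-|K|$ vertices outside $K$. By connectivity, a cycle with no defining vertex in $K$ also has length at most $k-|K|$.

*Suppose first that $|K|=k-1$.* Every edge meets $K$, since otherwise connectivity gives a tail with two outside vertices. If only one edge leaves $K$, it contains all the other vertices.

Otherwise, let $f,g$ be any two edges leaving $K$. Suppose there are distinct $u\in f\cap K$ and $v\in g\cap K$. Then a spanning $u$–$v$ path of $H[K]$ extends to a $k$-cycle or a path on $k+1$ vertices, which is impossible. So all edges leaving $K$ meet it in the same single vertex. They are disjoint outside $K$, since no tail has two outside vertices.

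In both cases $H$ is a spanning subhypergraph of a Type I hypergraph, and $e(H)\ge h_1$ gives equality.

*Now suppose that there is no Hamilton-connected $(k-1)$-set, and that $K$ is a flexible $(k-2)$-set.*

No vertex $w\notin K$ lies in two edges $f,g\subseteq K+w$. Indeed, suppose it does, and let $x,y\in K$ be distinct. Since $|(f\cup g)\cap K|\ge3$, we can choose distinct $u\in f\cap K$ and $v\in g\cap K$ with $\{u,v\}\ne\{x,y\}$. Flexibility gives a spanning $x$–$y$ path of $H[K+w]$ through $u,f,w,g,v$. A spanning $w$–$y$ path is obtained by starting with $f$ and a vertex of $f\cap K$ other than $y$. So $K+w$ is Hamilton-connected, a contradiction.

Next, the edges leaving $K$ are matchable off $K$. Otherwise take an ear. By the previous paragraph, $q\ge2$. Both end edges meet $K$, as there is no cycle of length at least three outside $K$. The bound on tails now gives $q=2$. Since $f_0\ne f_2$ and $r\ge3$, these two edges do not meet $K$ in the same single vertex. The ear therefore extends to a $k$-cycle, a contradiction.

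As $e(H)\ge h_2$, it follows that $H[K]$ is complete, and that the edges leaving $K$ can be labelled bijectively as $e_x$, for $x\notin K$, with $x\in e_x$. Write $x\to y$ if $y\in e_x\setminus(K+x)$. It remains to show that there is no arrow.

Consider a directed path $x_1\to\dots\to x_q$ that cannot be extended at its end. The edge $e_{x_q}$ yields either a tail with $q$ outside vertices or an outside cycle of length at least $r$. So no directed path has three vertices.

Suppose $x\to y$. Then $e_y\subseteq K+x+y$. Either $|e_y\cap K|\ge2$, or $e_y=\{x,y,u\}$ with $u\in K$. In the second case $y\to x$, so $e_x=\{x,y,u'\}$ with $u'\in K\setminus\{u\}$. In both cases, two different vertices of $K$ each start a tail through $x$ and $y$ using $e_x$ and $e_y$.

Take a third vertex $z\notin K$. We may assume that $e_z$ meets $K$. Indeed, otherwise $z\to z'$ for some $z'\ne y$. Then $z'\ne x$ and $e_{z'}\subseteq K+z+z'$, so we can replace $z$ by $z'$. Now $z,e_z$, a spanning path of $H[K]$, and one of the two tails form a path on $k+1$ vertices. So there is no arrow, and $H$ is of Type II. ∎

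Note that $h_2=n$ if $k=r+3$, and $h_2>n$ if $k\ge r+4$. By Lemma 4, Theorem 1 reduces to the following statement.

> Assume that
>
> **(A1)** $e(H)\ge\max\{h_1,h_2,h_3,n+1\}$, and
>
> **(A2)** $H$ has no Hamilton-connected $(k-1)$-set and no flexible $(k-2)$-set.
>
> Then $k\ge2r+1$ and $H\cong H_{n,k}$.

We assume (A1) and (A2) for the rest of the paper. Put
$$\sigma=\max\Big\{1,\binom{k-2}r-(k-2)\Big\},$$
so that $e(H)\ge n+\sigma$.

## 3. Counting around a longest cycle

The next lemma is a variant of a lemma of Li and Luo [11].

**Lemma 5.** *Let $Q$ be a cycle or a path, and let $W$ be a set of $q$ vertices outside $V(Q)$, where $1\le q\le r-1$. Let $f\ne g$ be edges in $V(Q)\cup W$, and put $A=f\cap V(Q)$ and $B=g\cap V(Q)$. Suppose every segment of $Q$ from a vertex of $A$ to a different vertex of $B$ has at least $q$ inner vertices. Then $|V(Q)|\ge2r$ if $Q$ is a cycle, and $|V(Q)|\ge2r-q$ if $Q$ is a path.*

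*Proof.* List $A\cup B$ in order along $Q$ and split the list into *runs*. Each vertex of $A\cap B$ is a run by itself. The other runs are the maximal stretches of the list inside $A\setminus B$ or inside $B\setminus A$.

Let $\rho$ be the number of runs, and let $\varepsilon$ be the number of nonempty sets among $A\setminus B$ and $B\setminus A$. Then $\rho\ge|A\cap B|+\varepsilon$ and $|A|,|B|\ge r-q\ge1$.

If $\varepsilon=1$, one of $A,B$ has at least $r-q+1$ elements. If $\varepsilon=0$, both do, because $f\ne g$. So in every case $\rho\ge2$ and
$$|A\cup B|+\rho\ \ge\ |A|+|B|+\varepsilon\ \ge\ 2(r-q+1).\tag{1}$$
Hence $|A\cup B|+\rho q\ge2r$. Consecutive runs are separated by at least $q$ vertices outside $A\cup B$. A cycle has $\rho$ such gaps, and a path has $\rho-1$. ∎

**Lemma 6.** *Let $Z$ be a longest cycle, of length $p$, with $k-r<p<2r$. Then its outer edges are matchable off $V(Z)$.*

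*Proof.* Otherwise they contain an ear. Suppose $q\le r-1$. The ear can replace any segment of $Z$ between distinct vertices of $f_0$ and $f_q$, so each such segment has at least $q$ inner vertices. Lemma 5 gives $p\ge2r$, a contradiction.

So $q\ge r$. If $f_0$ meets $V(Z)$, we get a path on $p+q>k$ vertices. If it does not, we get a cycle of length at least $r$ disjoint from $Z$, contrary to Lemma 2(b). ∎

**Lemma 7.** *Let $K=\{v_1,\dots,v_m\}$ with $m\le k-2$. One can assign to some of the indices $j<m$ distinct $r$-sets $I_j$, called* targets*, such that $\{v_j,v_{j+1}\}\subseteq I_j\subseteq K$ and fewer than $\sigma$ edges of $H[K]$ are not targets.*

*Proof.* For $m<r$ there is nothing to do, and for $m=r$ take $I_1=K$. Let $m\ge r+1$. Put $c=1$ if $m=r+1$, and $c=2$ otherwise.

We claim that targets can be assigned to all $j<m$ while avoiding any $c$ prescribed $r$-sets. With indices modulo $m$, let $J_j=\{v_j,\dots,v_{j+r-1}\}$. To avoid $J_i$, where $0\le i<m$, take $I_j=J_{j-1}$ for $j\le i$ and $I_j=J_j$ for $j>i$. This proves the claim unless $m\ge r+2$ and both prescribed sets are of the form $J_i$. In that case take $I_j=\{v_j,\dots,v_{j+r-2},v_{j+r}\}$.

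If $m\le k-3$, the number of non-target edges is at most
$$\binom mr-(m-1)\le\binom{k-3}r-(k-4)<\sigma .$$

Now let $m=k-2$. If at most $c$ of the $r$-subsets of $K$ were missing from $H$, the claim would make every ordering of $K$ a path in $H[K]$. Then $K$ would be flexible, contrary to (A2). So we can choose targets that avoid $c$ missing sets. This leaves at most $\binom mr-(m-1)-c<\sigma$ non-target edges. ∎

Suppose $v_1,\dots,v_m$ are consecutive on a path or cycle $Q$. If a target $I_j$ is a spare edge, we can *swap it in*, that is, use it in place of the edge of $Q$ between $v_j$ and $v_{j+1}$. Each swap increases the number of indices $j$ at which $Q$ uses $I_j$, so the process terminates. When no swap is possible, fewer than $\sigma$ spare edges lie in $K$.

If the cycle in Lemma 6 had $p\le k-2$, swapping and then applying that lemma would give $e(H)<p+\sigma+(n-p)$, which is false. Therefore
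$$\text{if a longest cycle has length $p$ with $k-r<p<2r$, then $p=k-1$.}\tag{2}$$

## 4. The case $k\le 2r$

We derive a contradiction. By Theorem B, Lemma 2(a) and (2), a longest cycle has length $p=k-1\le2r-1$. Let $X$ be its vertex set.

Call a cycle with vertex set $X$ *optimal* if as few of its edges as possible leave $X$. All optimal cycles have the same number $s$ of spare edges, and $s\ge\sigma$ by Lemma 6. If a spare edge contains two consecutive vertices of an optimal cycle, then the cycle edge between them lies in $X$. Hence swaps preserve optimality and do not affect the edges leaving $X$.

Let $Z=v_1,e_1,\dots,v_p,e_p,v_1$ be optimal.

**Case 1: no edge of $Z$ leaves $X$.** Then $e(H[X])\ge p+\sigma$. By (A2), there are distinct $x,y\in X$ such that a longest $x$–$y$ path $P$ in $H[X]$ has $m\le k-2$ vertices. After swaps, $P$ has fewer than $\sigma$ spare edges. Using an arc of $Z$, we see that $m\ge p/2+1$.

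An ear formed by outer edges of $P$ in $H[X]$ would have $q\le p-m\le r-1$. The maximality of $P$ and Lemma 5 would then give $m+q\ge2r>p$, which is impossible. So $H[X]$ has at most $p-m$ such outer edges, and
$$e(H[X])<(m-1)+\sigma+(p-m),$$
a contradiction.

**Case 2: some edge of $Z$ leaves $X$.** Say $w\in e_p\setminus X$. The following claim applies to $Z$ and to every cycle obtained from it by swaps.

*Claim. If a spare edge $f$ contains $v_1$, then no spare edge contains $v_p$, and no outer edge lies in $X+w$.*

By optimality, $v_p\notin f$. Let $R$ be the set of vertices $z$ for which there is a $z$–$v_p$ path with vertex set $X$ and edges among $e_1,\dots,e_{p-1},f$. Then $v_1\in R$. Also $v_i\in R$ whenever $1\le i<p$ and $v_{i+1}\in f$, by the path
$$v_i,v_{i-1},\dots,v_1,f,v_{i+1},\dots,v_p.$$
If $v_2\notin f$, this gives $|R|\ge r$. If $v_2\in f$, then $e_1\subseteq X$, and the roles of $e_1$ and $f$ can be exchanged. Then $v_i\in R$ whenever $v_{i+1}\in f\cup e_1$, and again $|R|\ge r$.

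Since $p-1\le2r-2$, every $(r-1)$-subset of $X\setminus\{v_p\}$ meets $R$. A spare edge containing $v_p$ would therefore close a cycle on $X$ with fewer leaving edges, contrary to optimality.

An outer edge $g\subseteq X+w$ would contain $v_p$ or some $z\in R$. It would give one of the $k$-cycles
$$v_1,\dots,v_p,g,w,e_p,v_1\qquad\text{or}\qquad z,\dots,v_p,e_p,w,g,z .$$
This proves the claim.

Apply Lemma 7 to $v_2,\dots,v_p$, and swap until fewer than $\sigma$ spare edges avoid $v_1$. Since $s\ge\sigma$, some spare edge $f$ now contains $v_1$.

By Lemmas 2(c) and 6, the outer edges are pairwise disjoint outside $X$. By the claim, none of them has outside part $\{w\}$. So there are at most $n-p-1$ outer edges, and hence $s\ge\sigma+1$.

Now apply Lemma 7 to $v_1,\dots,v_{p-1}$, and swap in spare targets other than $f$ for as long as possible. The edge $f$ stays spare, so by the claim all spare edges avoid $v_p$. At the end, the $s-1\ge\sigma$ spare edges other than $f$ are all non-targets inside $X\setminus\{v_p\}$. This contradicts Lemma 7 and finishes the case $k\le2r$.

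## 5. The case $k\ge2r+1$: passing to graphs

From now on $t\ge r\ge3$. We call the edges of $H$ *hyperedges* to distinguish them from graph edges.

### Two graph lemmas

The first is a classical form of Pósa's theorem. We include its proof.

**Lemma 8.** *Let $F$ be a graph on $c\ge q+3$ vertices, and let $L$ be a set of $q\ge0$ edges of $F$ forming disjoint paths. Suppose that for every integer $j$ with $q<j<(c+q)/2$, fewer than $j-q$ vertices have degree at most $j$. Then $F$ has a Hamilton cycle containing $L$.*

*Proof.* Take an edge-maximal counterexample. Choose nonadjacent $x,y$ with maximum degree sum, and let $j=d(x)\le d(y)$. The hypothesis at $q+1$ gives $j>q$. There is a Hamilton path $x=z_1,\dots,z_c=y$ containing $L$.

If $xz_{i+1}$ is an edge and $z_iz_{i+1}\notin L$, then $z_iy$ is not an edge. So $y$ has at least $j-q$ non-neighbours, each of degree at most $j$. Also $2j\le d(x)+d(y)\le c+q-1$. This contradicts the hypothesis. ∎

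**Lemma 9.** *If a connected graph $F$ has no path on $k+1$ vertices and no $k$-cycle, then $|C_a(F)|\le k-a$ for some $1\le a\le t$.*

*Proof.* If $|V(F)|<k$, take $a=1$. If $|V(F)|=k$, use Lemma 8 with $q=0$.

Otherwise, add a vertex $z$ adjacent to all others, and apply Theorem A with $\ell=k+2$ to the resulting graph $F'$. If $C_{b-1}(F)$ is nonempty, then $C_{b-1}(F)+z\subseteq C_b(F')$. So $a=b-1$ works. ∎

### Representing graphs

Take a maximum matching between hyperedges and pairs of vertices, where a hyperedge may be matched to any pair it contains. The matched pairs form a graph $G$ on $V(H)$, which we call a *representing graph*. Paths and cycles in $G$ give paths and cycles in $H$. So $G$ has no path on $k+1$ vertices and no $k$-cycle.

We colour $G$ as in [4, 6]. Let $\mathcal R$ consist of the unmatched hyperedges and all hyperedges reachable from them by alternating paths. Colour an edge of $G$ red if it is matched to a member of $\mathcal R$, and blue otherwise. There is no augmenting path, so every member of $\mathcal R$ is a red $r$-clique.

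The *weight* $\omega$ of a coloured graph is its number of blue edges plus its number of red $r$-cliques. Then
$$e(H[X])\le\omega(G[X])\qquad\text{for every }X\subseteq V(H).\tag{3}$$

Put $d_a=\max\{a,\binom a{r-1}\}$. This sequence is convex and strictly increasing. We need two bounds on weights.

- Deleting a vertex of degree $a$ with $i$ red edges lowers the weight by at most $\binom i{r-1}+a-i$. By convexity in $i$, this is at most $d_a$.
- A graph on $m\ge r+2$ vertices has weight at most $\binom mr$, with equality only if it is complete. Indeed, suppose fractions $x$ and $y$ of its pairs are red and blue. By double counting, at most a fraction $x$ of its $r$-sets are red cliques. So $\omega\le x\binom mr+y\binom m2\le(x+y)\binom mr$.

Suppose $F$ has at most $n$ vertices, $|C_a(F)|\le k-a$ and $k-a\ge r+2$. Deleting vertices of degree at most $a$ until at most $k-a$ remain gives
$$\omega(F)\le\psi(a):=\binom{k-a}r+(n-k+a)d_a .\tag{4}$$
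Note that $\psi(t)=h_3$.

**Lemma 10.** *If $3\le a<t$, then $\psi(a)<\max\{h_2,h_3\}$.*

*Proof.* The sequence $\psi$ is convex, so it suffices to treat $a=3$. Put $N=n-k+3$, so that $\psi(3)=\binom{k-3}r+3N$. Suppose $\psi(3)\ge h_2$, that is,
$$2N+1\ge\binom{k-3}{r-1}.\tag{5}$$
We show that $\psi(3)<h_3$. With $\theta=(k-2-r)/r$, we have
$$\psi(3)\le\theta(2N+1)+3N<(2\theta+3)(N+1)\le(4t/r+1)(N+1).$$
Since $h_3\ge(N+1)d_t$, we are done if $d_t\ge4t/r+1$. This holds whenever $t\ge5$: if $t=r$ then $d_t\ge5$, and if $t>r$ then $d_t\ge\binom t2\ge2t$.

For $t=4$,
$$h_3-\psi(3)=(d_4-3)N+d_4-\binom{k-4}{r-1}.$$
The possible pairs $(r,k)$ are $(3,9),(3,10),(4,9),(4,10)$. Inequality (5) gives $N\ge7,10,10,17$, respectively. The difference is then at least $17,21,4,1$. ∎

A representing graph $G$ need not be connected. In each component, choose a *root* for which the longest path starting there is as short as possible. Let $G^*$ be obtained by identifying all the roots. Then $G^*$ is connected, has no $k$-cycle, and satisfies $\omega(G^*)=\omega(G)\ge e(H)$.

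**Lemma 11.** *$G^*$ has no path on $k+1$ vertices.*

*Proof.* For a component $D$ of $G$, let $\ell_D$ be the length of a longest path from its root. Then every vertex of $D$ starts a path of length at least $\ell_D$. It suffices to show that $\ell_D+\ell_{D'}+1\le k$ for distinct components $D,D'$.

The matching embeds subdivisions of $D$ and $D'$ as disjoint subgraphs of the incidence graph of $H$. Join them by a shortest path $R$ in the incidence graph. This path contains at least one vertex of $H$.

We can continue $R$ inside the subdivision of $D$ through at least $\ell_D$ further vertices of $H$. This is clear if $R$ ends at a vertex. If $R$ ends at the hyperedge matched to $uv$, follow a longest path of $D$ starting at $u$, omitting $u$ if that path begins with $uv$.

Do the same in $D'$. The resulting path contains at least $\ell_D+\ell_{D'}+1$ vertices of $H$. ∎

**Lemma 12.** *Some representing graph $G$ satisfies $|C_t(G^*)|\le k-t$.*

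*Proof.* Choose $G$ so that the pair
$$\big(e(G[C_3(G)]),\ e(G[C_2(G)])\big)$$
is lexicographically smallest. Suppose that $|C_t(G^*)|>k-t$. Together with (A1), (4) and Lemma 10, this gives
$$|C_j(G^*)|\ge k-j+1\qquad(3\le j\le t).$$
By Lemmas 9 and 11, either $|C_1(G^*)|\le k-1$ or $|C_2(G^*)|\le k-2$. Put $K=C_2(G^*)$ and $q=k-|K|$. The sets $C_j$ are nested, so
$$q\in\{1,2\}\qquad\text{and}\qquad C_q(G^*)=C_{q+1}(G^*)=K .$$

For $q<j\le t$, at most $|K|-(k-j+1)=j-q-1$ vertices have degree at most $j$ in $G^*[K]$. Lemma 8 therefore gives:

$(*)$ For any set $L$ of $q$ pairs in $K$, the graph $G^*[K]+L$ has a Hamilton cycle containing $L$.

In particular, any two vertices of $G^*[K]$ are joined by a Hamilton path of that graph. So it has no cut vertex, and it lies in the copy of a single component of $G$. We regard $K$ as a subset of that component. Any other component $D$ has $C_q(D)=\emptyset$, since otherwise a non-root vertex of $D$ would lie in $K$. Hence $C_q(G)=C_{q+1}(G)=K$.

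If every edge of $G[K]$ were matched to a hyperedge inside $K$, then $(*)$ would contradict (A2). So some edge $uv$ of $G[K]$ is matched to a hyperedge $e$ containing a vertex $w\notin K$.

*There is no representing graph $G_1=G-uv+xy$ with $xy\notin E(G)$ and $\{x,y\}\not\subseteq K$.* Indeed, the vertices outside $K$ can be deleted from $G$ one at a time with degrees at most $q$. In $G_1$ these degrees are at most $q+1$. So for $j\ge q+1$, the graph $G_1[C_j(G_1)]$ is a subgraph of $G[K]-uv$. It is thus a subgraph of $G[C_j(G)]$, and a proper one when $j=q+1$. This contradicts the choice of $G$.

It follows that every pair in $e$ not contained in $K$ is an edge of $G$, since otherwise we could rematch $e$ to that pair. In particular $uw,vw\in E(G)$. As $C_q(G)=K$, the vertex $w$ has at most $q$ neighbours in $K$. So $q=2$, and $u,v$ are its only neighbours there.

Let $f$ be the hyperedge matched to $uw$. Every pair in $f$ not contained in $K$ is also an edge of $G$. Otherwise we could rematch $f$ to that pair and $e$ to $uw$.

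Choose $x\in(e\cup f)\setminus\{u,v,w\}$, which is possible since $|e\cup f|\ge r+1\ge4$. Both $e$ and $f$ contain $u$ and $w$. Thus $wx\in E(G)$, so $x\notin K$, and so $ux\in E(G)$. The path $u,x,w,v$ and a Hamilton $v$–$u$ path of $G[K]$ form a $k$-cycle, a contradiction. ∎

## 6. Completing the proof

Fix $G$ as in Lemma 12.

### 6.1. The case $k\ge2r+2$

Here $k-t\ge r+2$, so (4) gives
$$h_3\le e(H)\le\omega(G^*)\le\psi(t)=h_3.$$
Equality forces $G^*$ to have $n$ vertices, so $G=G^*$. It also gives an ordering of the vertices in which the first $k-t$ form a clique and each later vertex has exactly $t$ earlier neighbours. Let $F_m$ be the graph induced by the first $m$ vertices.

*Step 1: $F_{k+1}\cong G_{k+1,k}$.* Consider any graph on $k+1$ vertices with minimum degree at least $t$ and no Hamilton path. Add a vertex adjacent to all others and apply Lemma 8 with $q=0$. This shows that the original graph has $t+1$ vertices of degree $t$. Hence it has at most $\binom{k-t}2+t(t+1)$ edges.

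The graph $F_{k+1}$ satisfies these hypotheses and attains this bound. So its $t+1$ vertices of degree $t$ form an independent set $T$, the other vertices form a clique, and adding any edge creates a Hamilton path.

A clique vertex with a neighbour in $T$ has degree at least $k-t$. By Theorem C, it is adjacent to all of $T$. Thus all vertices of $T$ have the same neighbourhood $S$, of size $t$, as required.

*Step 2: $G\cong G_{n,k}$.* In $G_{m,k}$, any $t+1$ disjoint paths outside $S$ can be strung together using the vertices of $S$ in any order. Single vertices count as paths here. For $m\ge k+1$, every vertex outside $S$ is therefore an end of a path on $k$ vertices.

So if $F_m\cong G_{m,k}$, the $t$ earlier neighbours of the next vertex must all lie in $S$. Induction gives $G\cong G_{n,k}$.

*Step 3: every hyperedge is a clique of $G$.* Suppose a hyperedge $e$ contains a non-edge $xy$. By maximality of the matching, $e$ is matched to some pair $uv$. Then $G_1=G-uv+xy$ is also a representing graph.

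Suppose $u\in S$. Choose $t+1$ disjoint paths outside $S$ whose edges are $xy$ and, for even $k$, also $b_1b_2$. Stringing them together gives a path on $k+1$ vertices. At most two of the $t\ge3$ positions for vertices of $S$ are next to $v$, so we can place $u$ to avoid the edge $uv$. This gives a forbidden path in $G_1$. The case $v\in S$ is symmetric.

Hence $k$ is even and $uv=b_1b_2$. Thus the only hyperedge that can fail to be a clique is the one matched to the edge outside $S$. Now $G_1\cong G_{n,k}$, so the same conclusion holds for $G_1$. All hyperedges other than $e$ are therefore cliques in both $G$ and $G_1$, and
$$e(H)\le h_3-\binom t{r-2}+1<h_3,$$
a contradiction.

So $H\subseteq H_{n,k}$, and (A1) gives equality.

### 6.2. The case $k=2r+1$

Here $t=r$ and $h_3=r(n-r)+1$. A nonempty set $C_r$ has at least $r+2$ vertices. So $C_r(G^*)=\emptyset$, and hence $C_r(G)=\emptyset$. Since $d_a=a$ for $a\le r$, inequality (3) gives
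$$e(H[X])\le\sum_{i=0}^{2r-1}\min\{i,r\}=\frac{r(3r-1)}2\qquad\text{whenever }|X|=2r.\tag{6}$$

As $n\ge2r+2$, we have $h_3>\frac{r+1}r(n-1)$. By Theorem B, Lemma 2(a) and (2), a longest cycle $Z$ has length $2r=k-1$. Put $X=V(Z)$, and choose $Z$ optimal as in Section 4. Let $s$ be its number of spare edges.

*Step 1: there are more than $n-2r$ outer edges.* Otherwise $s\ge e(H)-n$. For $r\ge4$ this gives
$$s\ge\sigma\ge\binom{2r-1}3-(2r-1)=\frac{r(2r-1)(2r-5)}3>\frac{r(3r-1)}2,$$
contrary to (6).

For $r=3$ it gives $s\ge10$, because $h_1-n=13$ when $n=8$, and $h_3-n\ge10$ when $n\ge9$. By (6), at most two edges of $Z$ lie in $X$. By optimality, a spare edge either contains the defining pair of one of these edges, or is one of the two triples with no consecutive vertices. So $s\le3+3+2$, a contradiction.

*Step 2: finding the set $S$.* Call an outer edge *thin* if it has exactly one vertex outside $X$. By Step 1, two outer edges $f,g$ share a vertex $w\notin X$. By Lemma 2(c), both are thin.

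There is a third thin edge $f'$. Otherwise Lemma 2(c) would bound the number of outer edges by $2+(n-2r-1)/2<n-2r+1$.

If $u,v$ are consecutive on $Z$, no two distinct outer edges contain $u$ and $v$ respectively. Such edges would give a $k$-cycle or a path on $k+1$ vertices.

So the proof of Lemma 5 applies to $A=f\cap X$ and $B=g\cap X$, with $q=1$ and $\varepsilon=2$. Since $|X|=2r$, equality holds in (1). Thus $A\setminus B$ and $B\setminus A$ are segments of $Z$ of equal size, and consecutive runs are separated by exactly one vertex.

If these segments had at least two vertices each, every vertex of $X\setminus(A\cap B)$ would have a neighbour on $Z$ in $A\cup B$. Then $f'\cap X\subseteq A\cap B$, which has fewer than $r-1$ vertices, a contradiction.

So all runs are single vertices, and $S=A\cup B$ consists of $r$ alternate vertices of $Z$. Every outer edge meets $X$ only in $S$. Also, any two vertices of $S$ are joined through $w$ by a path using $f$ and $g$.

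*Step 3: the other hyperedges.* No edge of $Z$ leaves $X$. Indeed, suppose the edge $e$ between $v\in S$ and $u\in X\setminus S$ contains $w'\notin X$. Start with $w',e,u$, go around $Z$ to $v$, and continue to $w$ by $f$ or $g$. This gives a $k$-cycle or a path on $k+1$ vertices.

No hyperedge $e$ contains two vertices $u,v\in X\setminus S$. Such an edge is not outer. If it belongs to $Z$, we may choose $u$ and orient $Z$ so that $e$ joins $u$ to its predecessor $u^-$. Delete the connections $u^-u$ and $v^-v$ from $Z$. Join $u$ to $v$ by $e$, and join $u^-$ to $v^-$ through $w$. The result is a $k$-cycle, a contradiction.

Thus every hyperedge has at most one vertex outside $S$, except possibly the outer edges that are not thin. By Lemma 2(c), and since no edge of $Z$ leaves $X$, the vertices outside $S$ in such an edge have degree one. Every other vertex outside $S$ has degree at most $\binom r{r-1}=r$. Therefore
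$$e(H)\le1+r(n-r)=h_3,$$
with equality only if $H\cong H_{n,k}$. By (A1), equality holds. This completes the proof of Theorem 1. ∎
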